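\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bp}{\boldsymbol{\pi}}

\title{Search and Statistical Discrimination with Groups of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gu and Norman (2020) show that search and occupational choice can sustain discrimination between identical groups, for suitably chosen group sizes. We prove that under their hypothesis either group can be discriminated against whatever its size. Borderline cases aside, the same is true in every economy that does not have exactly one attracting symmetric equilibrium in pure strategies. In the remaining economies the conclusion can fail, even when there are mixed symmetric equilibria. Under an explicit condition that holds for small separation rates, and provided that firms screen applicants, we give a necessary and sufficient condition for discrimination at each group size. If in addition all symmetric equilibria are mixed, gradual adjustment leads from any initial difference in behavior to a discriminatory equilibrium.
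\end{abstract}

\section{Introduction}

\textit{Self-fulfilling discrimination} occurs when employers expect less of one group than of another, and the groups respond in ways that make the expectation correct. In \citet{arrow1973} and \citet{coate1993} the response is an investment in skills. \citet{gu2020} propose a mechanism that works with skills held fixed. If qualified women take low tech jobs while qualified men wait for high tech jobs, then an unemployed woman is less likely to be qualified than an unemployed man. High tech firms hold women to a higher standard, and so waiting does not pay for them.

The main result of \citet[Proposition 6]{gu2020} concerns economies that satisfy a pair of inequalities, which guarantee a symmetric equilibrium in which workers randomize. It constructs equilibria in which all qualified women accept low tech jobs and all qualified men reject them. The population shares are solved for in the last step, so as to make firms indifferent between the two sectors. One therefore obtains discrimination for \textit{some} shares, and for an open set of shares under a restriction on the separation rate. In an application, however, the shares are given. The result does not say whether discrimination is possible between two groups of equal size, or against a minority of five percent.

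We show that the same inequalities imply discrimination for \textit{all} population shares, in either direction, with no further restriction on the separation rate or the signal. The gap in employers' beliefs is bounded away from zero uniformly in the shares. To cover the whole range one must let one of the groups randomize.

This is an instance of a more general result. Call a symmetric equilibrium in pure strategies \textit{attracting} if workers have strict incentives and, with entry held fixed, worker flows correct small changes in the composition of the unemployed. Apart from borderline cases, discrimination is possible for all shares unless the economy has exactly one attracting equilibrium. The result applies whenever all symmetric equilibria are mixed. It also applies when two attracting equilibria coexist. In that case one cannot in general assign one equilibrium to each group, as in \citet{coate1993}, because both groups must face the same mix of vacancies.

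It is natural to conjecture that any mixed symmetric equilibrium is enough. We show that it is enough when one of the groups is small, and that nothing more is true. For every $\varepsilon>0$ there is an economy with mixed symmetric equilibria in which all equilibria are symmetric as soon as each group has a share of at least $\varepsilon$.

More can be said under a simple inequality that makes the steady state unique for given behavior. It holds if the separation rate is small, or if a firm would not hire a random member of the population without an interview. Provided that high tech firms reject some applicants, discrimination at given shares is then possible if and only if the flow value of unemployment lies in a certain interval. We also let workers adjust their acceptance rules gradually. If all symmetric equilibria are mixed, \textit{every} path on which the groups start out differently converges to a discriminatory equilibrium. This gives a global form to the observation of \citet{gu2020} that mixing by both groups is fragile.

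Several earlier papers obtain discrimination from spillovers between groups, including \citet{mailath2000}, \citet{moro2004}, and \citet{che2020}. Instability of equal treatment is studied in other environments by \citet{peski2013}, \citet{che2020}, \citet{onuchic2023}, and \citet{kuvalekar2026}, and the idea that observable labels destabilize mixed equilibria goes back at least to \citet{selten1980}. Our existence proof counts fixed point indices. \citet{hefti2017} uses such a count to detect asymmetric equilibria in symmetric games. Here groups of different sizes are not interchangeable, best responses jump, and the mixed symmetric equilibria need not be isolated. We deal with this by working on a set that contains no mixed symmetric profile. The pure symmetric equilibria lie on the boundary of this set and have index one or zero, much as in the theory of fixed points in cones of \citet{dancer1983}.

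\section{The Model}

We use the model of \citet{gu2020} and record what is needed to define an equilibrium. There is a unit mass of workers, divided into groups $f$ (women) and $m$ (men) with shares $\lambda^f=1-\lambda$ and $\lambda^m=\lambda$. In each group a fraction $\psi\in(0,1)$ is \textit{qualified}. Every period, each unemployed worker meets one firm, which is \textit{high tech} with an endogenous probability $p$ and \textit{low tech} otherwise. Matches break up with probability $\phi\in(0,1)$. An unqualified worker whose high tech match survives this shock is found out and fired with probability $r\in(0,1]$. We write
\[
\rho=\frac{\phi}{\phi+(1-\phi)r}\in(0,1).
\]
Wages $w_l<w_h$ are exogenous, the flow value of unemployment is $b<w_l$, and the discount factor is $\beta\in(0,1)$.

\subsection{Firms}

A low tech firm values any worker at $W_l$. A high tech firm values a qualified worker at $W_q$ and an unqualified worker at $W_u$. With flow outputs $y_l$ and $y_h$, these values are
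\[
W_l=\frac{y_l-w_l}{1-\beta(1-\phi)},\qquad W_q=\frac{y_h-w_h}{1-\beta(1-\phi)},\qquad W_u=\frac{-w_h}{1-\beta(1-\phi)(1-r)},
\]
and $W_u<0<W_l<W_q$. The firm sees the worker's group and a signal $\theta\in[0,1]$ with distribution $F_q$ or $F_u$. The densities are continuous, they are positive on $(0,1)$, and $f_q/f_u$ is strictly increasing. If a fraction $\pi$ of the unemployed in a group is qualified, meeting a member of that group is worth
\[
H(\pi)=\max_{s\in[0,1]}\ \pi[1-F_q(s)]W_q+(1-\pi)[1-F_u(s)]W_u
\]
to a high tech firm. The optimal hiring threshold $s(\pi)$ is unique, continuous, weakly decreasing, and strictly decreasing where it is interior. Hence the hiring probabilities $A_q(\pi)=1-F_q(s(\pi))$ and $A_u(\pi)=1-F_u(s(\pi))$ are continuous and weakly increasing, $A_u\le A_q$, and $A_q$ takes each value in $(0,1)$ exactly once.

Unqualified workers accept all offers. If qualified workers accept low tech offers with probability $\alpha$, the advantage of a high tech firm over a low tech firm in a meeting is
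\[
D(\pi,\alpha)=H(\pi)-(1-\pi+\alpha\pi)W_l .
\]
The function $H$ is convex and nonnegative with $H(0)=0$, so it is weakly increasing, and strictly so where it is positive. Thus $D$ is weakly increasing in $\pi$, and it is strictly decreasing in $\alpha$ when $\pi>0$. If $D(\pi,\alpha)\ge0$, then $H(\pi)>0$, so $A_q(\pi)>0$ and $D(\cdot,\alpha)$ is strictly increasing near $\pi$. It follows that $D(\cdot,\alpha)$ has a unique zero $\pi_\alpha\in(0,1)$, which is continuous and strictly increasing in $\alpha$. We write $\underline\pi=\pi_0$ and $\overline\pi=\pi_1$.

\subsection{Workers}

A qualified worker finds a high tech job with probability $pA_q(\pi)$ per period. By Lemmas 4 and 5 of \citet{gu2020}, the acceptance probability $\alpha$ is optimal if and only if
\begin{equation}\label{worker}
\alpha=1\ \text{ when } pA_q(\pi)<Q^*,\qquad \alpha=0\ \text{ when } pA_q(\pi)>Q^*,
\end{equation}
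where
\[
Q^*=\frac{[1-\beta(1-\phi)](w_l-b)}{\beta(1-\phi)(w_h-w_l)} .
\]
We assume that $Q^*\in(0,1)$. The parameter $b$ appears nowhere else, so $Q^*$ can be varied with the rest of the model held fixed.

\subsection{Steady States and Entry}

Equating inflows and outflows, the unemployment rates of the qualified and the unqualified members of a group are
\[
u_q=\frac{\phi}{\phi+pA_q(\pi)+(1-p)\alpha},\qquad u_u=\frac{\phi}{\phi+\rho pA_u(\pi)+1-p}.
\]
The belief $\pi$ is correct if and only if $G(\pi,\alpha,p)=0$, where\footnote{This is the function $G$ of \citet{gu2020} multiplied by $\phi\psi(1-\pi)$, which preserves its sign and makes it continuous on $[0,1]^3$.}
\[
G(\pi,\alpha,p)=\psi(1-\pi)\big[\phi+\rho pA_u(\pi)+1-p\big]-(1-\psi)\pi\big[\phi+pA_q(\pi)+(1-p)\alpha\big].
\]
When $G>0$, the pool generated by these flows is better than firms believe it to be.

Entry is governed by the average advantage of the high tech sector,
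\[
E=\sum_{j=f,m}\lambda^j\,n(\pi^j,\alpha^j,p)\,D(\pi^j,\alpha^j).
\]
\citet{gu2020} use \textit{population weights}, $n=1$. If firms draw at random from the whole pool of unemployed, one should instead use \textit{unemployment weights}, $n=\psi u_q+(1-\psi)u_u$. Our results hold for both unless we say otherwise. Optimal entry requires
\begin{equation}\label{entry}
E\le0\ \text{ when } p<1,\qquad E\ge0\ \text{ when } p>0 .
\end{equation}
As in the original model, the total number of vacancies does not affect these conditions.

\begin{definition}
An equilibrium consists of $\bp=(\pi^f,\pi^m)$, $\ba=(\alpha^f,\alpha^m)$ and $p$ such that \eqref{entry} holds and, for each group $j$, the triple $(\pi^j,\alpha^j,p)$ satisfies \eqref{worker} and $G(\pi^j,\alpha^j,p)=0$. It is symmetric if $\pi^f=\pi^m$ and $\alpha^f=\alpha^m$. It is discriminatory if $\pi^f<\pi^m$.
\end{definition}

In a discriminatory equilibrium women face a strictly higher hiring threshold than men, unless both thresholds are at the same corner. Let $\Lambda$ be the set of $\lambda\in(0,1)$ for which such an equilibrium exists. Exchanging the labels shows that men can be discriminated against if and only if $1-\lambda\in\Lambda$. Hence $\Lambda=(0,1)$ means that either group can be discriminated against, whatever its size.

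\section{Symmetric Equilibria}

A symmetric equilibrium is a triple $(\pi,\alpha,p)$, and the set of such triples depends neither on $\lambda$ nor on the weights. We call the equilibrium \textit{pure} if $\alpha\in\{0,1\}$ and \textit{mixed} otherwise.

\begin{definition}\label{types}
A pure symmetric equilibrium $(\pi,\alpha,p)$ with $pA_q(\pi)\ne Q^*$ is attracting if $G(\cdot,\alpha,p)$ is strictly positive just below $\pi$ and strictly negative just above $\pi$. It is repelling if these signs are reversed. The economy is regular if every pure symmetric equilibrium is attracting or repelling.
\end{definition}

Regularity rules out ties and tangencies at pure equilibria and places no restriction on mixed ones. An economy with no pure symmetric equilibrium is regular.

Repelling equilibria are possible because a lower hiring standard removes unqualified as well as qualified workers from the pool. They do not arise if
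\begin{equation}\label{mon}
\rho\,\psi W_q+(1-\psi)W_u\le0 .
\end{equation}
This inequality holds for all $\phi$ at which $\psi W_q+(1-\psi)W_u\le0$. It also holds for all small $\phi$, given the other primitives, since $\rho\to0$ as $\phi\to0$. Our main result does not assume it.

\begin{lemma}\label{G}
The steady state function has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item $G(0,\alpha,p)>0>G(1,\alpha,p)$. Also, $G$ is strictly decreasing in $\alpha$ if $p<1$ and $\pi>0$, and is independent of $\alpha$ otherwise.
\item Let $p<p'$. If $G(\pi,\alpha,p)<0$, or if $G(\pi,\alpha,p)=0$ and $A_q(\pi)>0$, then $G(\pi,\alpha,p')<0$.
\item If \eqref{mon} holds, then $G(\pi,\alpha,p)/(1-\pi)$ is strictly decreasing in $\pi$ on $[0,1)$.
\end{enumerate}
\end{lemma}

All proofs are in the appendix. Under \eqref{mon}, Lemma~\ref{G} shows that $G(\cdot,\alpha,p)$ has a unique zero $\pi(\alpha,p)$. This zero is continuous, weakly decreasing in $p$, strictly decreasing in $\alpha$ if $p<1$, and independent of $\alpha$ if $p=1$.

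Given acceptance rules $\ba$, which need not be optimal, call $(\bp,p)$ a \textit{market outcome} if it satisfies the two steady state conditions and \eqref{entry}.

\begin{lemma}\label{outcome}
Suppose that \eqref{mon} holds. With population weights, each $(\ba,\lambda)\in[0,1]^3$ has a unique market outcome, which is continuous in $(\ba,\lambda)$. If $\alpha^f=\alpha^m$, then under either weighting the market outcome is unique, has $\pi^f=\pi^m$, and depends neither on $\lambda$ nor on the weights.
\end{lemma}

Under \eqref{mon}, let $Q(\alpha)$ be the value of $pA_q(\pi)$ in the market outcome when both groups use $\alpha$. There is a symmetric equilibrium with $\alpha=0$ if and only if $Q(0)\ge Q^*$, one with $\alpha=1$ if and only if $Q(1)\le Q^*$, and one with $\alpha\in(0,1)$ if and only if $Q(\alpha)=Q^*$. The economy is then regular except when $Q^*$ equals $Q(0)$ or $Q(1)$, and in a regular economy all pure symmetric equilibria are attracting.

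\section{Equilibria with Discrimination}

\subsection{Discrimination for All Population Shares}

Let $\Pi^*$ solve $A_q(\Pi^*)=Q^*$. The hypothesis of Proposition 6 in \citet{gu2020} is
\begin{equation}\label{GN}
\underline\pi<\Pi^*<\overline\pi\qquad\text{and}\qquad G(\Pi^*,0,1)<0<G\Big(\overline\pi,1,\frac{Q^*}{A_q(\overline\pi)}\Big).
\end{equation}
Our main result is the following.

\begin{proposition}\label{main}
Suppose that one of the following conditions holds:
\begin{enumerate}[label=(\alph*)]
\item The economy is regular, and the number of attracting equilibria is different from one.
\item Condition \eqref{GN} is satisfied.
\end{enumerate}
Then $\Lambda=(0,1)$. More precisely, there is $\delta>0$ such that for every $\lambda\in(0,1)$ there is an equilibrium with $\pi^m-\pi^f\ge\delta$ in which $\alpha^f=1$ or $\alpha^m=0$.
\end{proposition}

To see the idea, compare two ways of moving from the profile in which everyone rejects low tech jobs to the profile in which everyone accepts them. One can raise both acceptance probabilities together, which is how mixed symmetric equilibria are found. Or one can first raise $\alpha^f$ from zero to one, and only then raise $\alpha^m$. The second route is consistent with incentives. If $\pi^f\le\pi^m$, some pair of best responses lies on it, and behavior on it pushes beliefs toward $\pi^f\le\pi^m$. We can therefore pose the equilibrium problem on this route alone, for any $\lambda$.

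The only symmetric solutions of the restricted problem are the pure ones. The indices of all solutions add up to one, while an attracting equilibrium has index one and a repelling equilibrium has index zero. With $N$ attracting equilibria, the discriminatory solutions must have total index $1-N$, so they exist if $N\ne1$.

\begin{corollary}\label{between}
If every symmetric equilibrium is mixed, then $\Lambda=(0,1)$. If \eqref{mon} holds, then $\Lambda=(0,1)$ whenever $Q^*$ lies strictly between $Q(0)$ and $Q(1)$, in either order.
\end{corollary}

\subsection{The Remaining Economies}

Regular economies with exactly one attracting equilibrium are not covered by part (a). The next result shows what mixed equilibria imply for them.

\begin{proposition}\label{small}
Suppose that the economy is regular.
\begin{enumerate}[label=(\arabic*)]
\item If there is a mixed symmetric equilibrium, then $\Lambda$ contains $(0,\varepsilon)$ or $(1-\varepsilon,1)$ for some $\varepsilon>0$. Hence an equilibrium with $\pi^f\ne\pi^m$ exists whenever one group has a share below $\varepsilon$.
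\item If there is no mixed symmetric equilibrium and \eqref{mon} holds, then $\Lambda$ is disjoint from $(0,\varepsilon)$ or from $(1-\varepsilon,1)$ for some $\varepsilon>0$.
\end{enumerate}
\end{proposition}

A small group has little effect on entry, so the large group must behave almost as it would alone. If the large group is indifferent, it can absorb a change in the behavior of the small one. If it strictly prefers to reject low tech jobs, the small group cannot be more selective. If it strictly prefers to accept them, the small group cannot be less selective.

Combining part (2) with Corollary~\ref{between} settles the case of a unique symmetric equilibrium, which is the case emphasized by \citet{gu2020}.

\begin{corollary}
Suppose that the economy is regular, that \eqref{mon} holds, and that the symmetric equilibrium is unique. Then $\Lambda=(0,1)$ if and only if that equilibrium is mixed.
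\end{corollary}

Without uniqueness, part (1) of Proposition~\ref{small} cannot be improved.

\begin{proposition}\label{counter}
For every $\varepsilon\in(0,1/2)$ there is a regular economy satisfying \eqref{mon}, with one pure and at least two mixed symmetric equilibria, in which every equilibrium is symmetric for all $\lambda\in[\varepsilon,1-\varepsilon]$.
\end{proposition}

The economy is described in Section~\ref{ex2}.

\subsection{A Necessary and Sufficient Condition}\label{exact}

In this subsection and the next we assume \textit{population weights, regularity, inequality \eqref{mon}, and $A_q(\overline\pi)<1$}. The last condition says that high tech firms reject some applicants at the belief $\overline\pi$. It is automatic if $f_q(0)=0<f_u(0)$. Let $Q^j(\ba)$ be the value of $pA_q(\pi^j)$ in the market outcome at $\ba$, where we suppress the dependence on $\lambda$.

\begin{lemma}\label{order}
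If $\alpha^f>\alpha^m$, then $Q^f(\ba)\le Q^m(\ba)$, and these numbers are not both equal to $Q^*$. An equilibrium is discriminatory if and only if $\alpha^f>\alpha^m$.
\end{lemma}

The route used in Proposition~\ref{main} therefore contains every discriminatory equilibrium. Let $\underline Q(\lambda)$ and $\overline Q(\lambda)$ be the smallest and largest elements of
\[
\{Q^f(a,0):a\in[0,1]\}\cup\{Q^m(1,a):a\in[0,1]\}.
\]
These bounds do not depend on $Q^*$.

\begin{proposition}\label{iff}
Under the assumptions of this subsection, $\lambda\in\Lambda$ if and only if $\underline Q(\lambda)\le Q^*\le\overline Q(\lambda)$. The discriminatory equilibria are exactly the following acceptance rules, together with their market outcomes:
\begin{enumerate}[label=(\roman*)]
\item $\ba=(a,0)$, where $0<a<1$ and $Q^f(a,0)=Q^*$;
\item $\ba=(1,0)$, provided that $Q^f(1,0)\le Q^*\le Q^m(1,0)$;
\item $\ba=(1,a)$, where $0<a<1$ and $Q^m(1,a)=Q^*$.
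\end{enumerate}
If every symmetric equilibrium is mixed, then only form (i) occurs for $\lambda$ near zero, and only form (iii) occurs for $\lambda$ near one.
\end{proposition}

Under \eqref{mon}, condition \eqref{GN} implies that every symmetric equilibrium is mixed (see Step 5 in the proof of Proposition~\ref{main}). The construction in Proposition 6 of \citet{gu2020} gives form (ii), so it cannot reach all population shares.

\subsection{Convergence to Discrimination}\label{dyn}

Suppose now that acceptance rules change slowly, and that the market outcome adjusts to the current rules. Fix a continuous and strictly increasing function $\sigma$ with $\sigma(0)=0$, and let $\sigma^j(\ba)=\sigma(Q^*-Q^j(\ba))$. An \textit{adjustment path} is a Lipschitz function $\ba:[0,\infty)\to[0,1]^2$ such that, for almost all $t$ and both $j$,
\begin{equation}\label{path}
\dot\alpha^j=
\begin{cases}
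\max\{\sigma^j(\ba),0\}&\text{if }\alpha^j=0,\\
\sigma^j(\ba)&\text{if }0<\alpha^j<1,\\
\min\{\sigma^j(\ba),0\}&\text{if }\alpha^j=1.
\end{cases}
\end{equation}
Each group thus moves toward its best response. The projection of a continuous vector field on a compact convex set has a solution from every initial point \citep{henry1973,cornet1983}, so paths exist. We do not need them to be unique.

\begin{proposition}\label{converge}
Under the assumptions of Section~\ref{exact}, for every $\lambda\in(0,1)$, every adjustment path with $\alpha^f(0)>\alpha^m(0)$ converges to a discriminatory equilibrium or to a pure symmetric equilibrium. If every symmetric equilibrium is mixed, and in particular if \eqref{GN} holds, the limit satisfies $\pi^m-\pi^f\ge\delta$ for some $\delta>0$ that depends neither on $\lambda$ nor on the path.
\end{proposition}

The group that accepts low tech jobs more often has the worse prospects in the high tech sector, so its acceptance probability rises faster or falls more slowly. The gap can shrink only after one group has reached a pure strategy, and from then on the other group moves monotonically.

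Suppose, for example, that the symmetric equilibrium is unique and mixed. Without group labels the process is $\dot\alpha=\sigma(Q^*-Q(\alpha))$, and it converges to that equilibrium from every initial condition. Once labels are observable, it reaches that equilibrium only if the two groups start with exactly the same behavior.

\section{Examples}

We use the specification from the numerical examples of \citet{gu2020}: $f_q(\theta)=2\theta$, $f_u(\theta)=2(1-\theta)$, $W_q=1$ and $W_u=-1$. Then $A_q(\pi)=\pi(2-\pi)$ and $A_u(\pi)=H(\pi)=\pi^2$.

\subsection{Example 1: Discrimination for All Shares}

Let $\psi=1/2$, $\phi=1/20$, $r=1$, $W_l=1/25$ and $Q^*=1/3$. Then $\underline\pi\approx0.1810$, $\Pi^*\approx0.1835$ and $\overline\pi=0.2$, while $G(\Pi^*,0,1)\approx-0.014$ and $G(\overline\pi,1,25/27)=1/216$. Both \eqref{mon} and \eqref{GN} hold. Either group can be discriminated against at every share, and with population weights any initial difference in behavior leads to discrimination.

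The case of two attracting equilibria is illustrated by Example 2 of \citet{gu2020}. It satisfies \eqref{mon} and has two pure symmetric equilibria with strict incentives for workers. It violates \eqref{GN}, but Proposition~\ref{main}(a) gives $\Lambda=(0,1)$.

\subsection{Example 2: Mixing without Discrimination}\label{ex2}

For small $\eta>0$, let
\begin{equation}\label{family}
r=1,\qquad W_l=\frac12,\qquad \phi=\frac{4-\eta}{13},\qquad \psi=\frac{4\phi+3}{9\phi+3}.
\end{equation}
Here $Q(0)=3/4$, the function $Q$ rises above this level for small $\alpha$, and $Q(1)<3/4$. We place $Q^*$ just below the maximum of $Q$, so that there are at least two mixed equilibria.

If all qualified women accept low tech jobs, they make the low tech sector much more attractive to firms. Selective men give the high tech sector an advantage of order $\eta$ only, so it cannot survive unless women are a small minority. If instead some qualified women reject low tech jobs, their chance of a high tech job in an asymmetric outcome falls short of the best chance available under equal treatment. With $Q^*$ close to that maximum, rejecting is not optimal. The proof of Proposition~\ref{counter} makes both steps precise.

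\section{Discussion: Who Gains from Discrimination?}

Consider the setting of Proposition~\ref{iff} when every symmetric equilibrium is mixed. Under equal treatment, a qualified unemployed worker has the value $V^*$ that makes her indifferent about low tech jobs. In any equilibrium her value is above or below $V^*$ according as $pA_q(\pi^j)$ is above or below $Q^*$ \citep[Section 3.3]{gu2020}. In form (i), therefore, qualified unemployed men gain and their female counterparts are unaffected. In form (ii) the men weakly gain and the women weakly lose. In form (iii) the women lose and the men gain nothing. Among qualified unemployed workers, then, favoring a small minority costs the majority nothing, and discriminating against a small minority does the majority no good.

The fact that Proposition~\ref{main} holds for all shares also lets us apply it to $k$ identical groups of arbitrary sizes. Any nonempty proper subset of the groups can be treated as group $m$, and its complement as group $f$. There are thus at least $2^k-2$ asymmetric equilibria.

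\section{Conclusion}

Discrimination through occupational choice does not depend on the groups having the right sizes. It is possible for all population shares under the hypothesis of \citet{gu2020}, and in every regular economy that does not have exactly one attracting equilibrium. The exception cannot be removed by assuming that a mixed equilibrium exists.

Our exact characterization and our convergence result are less general. They use \eqref{mon} and population weights to make the market outcome unique, and they require firms to screen. The adjustment process also keeps the pool of unemployed in steady state. We have not analyzed transitions in which the stocks evolve over time and workers foresee them.

\appendix

\section{Appendix: Omitted Proofs}

\subsection{Proof of Lemma~\ref{G}}

\begin{proof}
Part (1) is immediate from the definition. For part (2), note that $G$ is affine in $p$, that $G(\pi,\alpha,0)\ge(1+\phi)(\psi-\pi)$, and that
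\[
G(\pi,\alpha,1)=(\psi-\pi)[\phi+A_q(\pi)]-\psi(1-\pi)[A_q(\pi)-\rho A_u(\pi)].
\]
If $\pi=\psi$ and $A_q(\pi)=0$, then $G\ge0$ for all $p$ and there is nothing to prove. In all other cases $G(\pi,\alpha,0)>0$ or $G(\pi,\alpha,1)<0$, because $A_u\le A_q$ and $\rho<1$. An affine function with either property that is nonpositive at $p$ is strictly negative on $(p,1]$.

For part (3), let $x=\pi/(1-\pi)$. Then
\[
\frac{G(\pi,\alpha,p)}{1-\pi}=\psi(\phi+1-p)-(1-\psi)[\phi+(1-p)\alpha]x-pB(\pi),
\]
where
\[
B(\pi)=(1-\psi)xA_q(\pi)-\psi\rho A_u(\pi)
=\Big[1-\psi-\frac{\psi\rho W_q}{|W_u|}\Big]xA_q(\pi)+\frac{\psi\rho}{|W_u|}\,\frac{H(\pi)}{1-\pi}.
\]
The bracket is nonnegative by \eqref{mon}, so $B$ is weakly increasing. The result follows because $x$ is strictly increasing in $\pi$.
\end{proof}

\subsection{Proof of Lemma~\ref{outcome}}

\begin{proof}
With population weights, $E(p)=\sum_j\lambda^jD(\pi(\alpha^j,p),\alpha^j)$ is continuous and weakly decreasing. Continuity gives a solution to \eqref{entry}. If $p<p'$ were both solutions, then $E(p)\le0\le E(p')$, so both values would be zero. Choose $j$ with $\lambda^j>0$ and $D(\pi^j,\alpha^j)\ge0$, where $\pi^j=\pi(\alpha^j,p)$. Then $A_q(\pi^j)>0$, so Lemma~\ref{G}(2) gives $\pi(\alpha^j,p')<\pi^j$. Since $D(\cdot,\alpha^j)$ is strictly increasing near $\pi^j$, we get $E(p')<E(p)$, a contradiction. The outcome is continuous because it is single valued with a compact graph.

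If $\alpha^f=\alpha^m=\alpha$, then under either weighting $E$ is a positive multiple of $D(\pi(\alpha,p),\alpha)$. This proves the last claim.
\end{proof}

\subsection{Proof of Proposition~\ref{main}}

We use the fixed point index \citep[see][]{granas2003}. Let $X$ be a nonempty compact convex subset of a Euclidean space, let $T:X\to X$ be continuous, and let $U$ be open in $X$ with no fixed point of $T$ on its boundary relative to $X$. The index $i(T,U)$ is an integer with the following properties. It is zero if $U$ contains no fixed point. It is one if $U=X$, or if $T$ is constant with value in $U$. It is unchanged along homotopies with no fixed points on the relative boundary of $U$. Finally, it is the sum of the indices on any finitely many disjoint open subsets that together contain all fixed points in $U$.

\begin{proof}
Steps 1 to 4 prove the result under (a), and Step 5 treats (b).

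\medskip\noindent\textbf{Step 1: The restricted problem.} Let
\[
X=\{z=(\pi^f,\pi^m,\tau,p):\ 0\le\pi^f\le\pi^m\le1,\ \tau\in[0,3],\ p\in[0,1]\}
\]
and
\begin{equation}\label{route}
\alpha^f(\tau)=\min\{\tau,1\},\qquad\alpha^m(\tau)=\max\{\tau-2,0\},\qquad\mu(\tau)=\min\{\max\{\tau-1,0\},1\}.
\end{equation}
For $\lambda\in[0,1]$ define the continuous field $v:X\to\mathbb R^4$ by
\begin{align*}
v_1&=G(\pi^f,\alpha^f,p), & v_3&=Q^*-p\big[(1-\mu)A_q(\pi^f)+\mu A_q(\pi^m)\big],\\
v_2&=G(\pi^m,\alpha^m,p), & v_4&=E.
\end{align*}
For any continuous field $h$, let $T_h(z)$ be the point of $X$ nearest to $z+h(z)$. We call the fixed points of $T_h$ the \textit{rest points} of $h$. They are the points $z$ such that $h(z)\cdot(z'-z)\le0$ for all $z'\in X$.

Say that $h$ is \textit{inward} if $h_1\le h_2$ whenever $\pi^f=\pi^m$, and if each of $h_1,h_2$ is positive when its own coordinate is zero and negative when its own coordinate is one. For such a field, $z+\epsilon(h_1(z),h_2(z),0,0)\in X$ for small $\epsilon>0$. Hence $h_1=h_2=0$ at every rest point. The field $v$ is inward by Lemma~\ref{G}(1), since $\alpha^f\ge\alpha^m$.

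A rest point of $v$ therefore satisfies both steady state conditions, and its fourth coordinate gives \eqref{entry}. Its third coordinate gives \eqref{worker} for both groups. Indeed, writing $q^j=pA_q(\pi^j)$, so that $q^f\le q^m$, we have
\[
\begin{array}{c|ccccc}
\tau&0&(0,1)&[1,2]&(2,3)&3\\ \hline
\ba&(0,0)&(\tau,0)&(1,0)&(1,\tau-2)&(1,1)\\
\text{condition}&Q^*\le q^f&Q^*=q^f&q^f\le Q^*\le q^m&Q^*=q^m&Q^*\ge q^m .
\end{array}
\]
So every rest point of $v$ is an equilibrium with $\alpha^f=1$ or $\alpha^m=0$.

Each pure symmetric equilibrium $(\pi,\alpha,p)$ gives a rest point $(\pi,\pi,3\alpha,p)$. There are no other rest points with $\pi^f=\pi^m=\pi$. For if $0<\tau<3$, then $\alpha^f>\alpha^m$, so Lemma~\ref{G}(1) gives $p=1$ and the table gives $A_q(\pi)=Q^*$. Also $E\ge0$ implies $D(\pi,0)\ge0$. Thus $(\pi,0,1)$ would be a pure symmetric equilibrium with indifferent workers, which regularity excludes.

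Now fix a pure symmetric equilibrium $(\pi^*,\alpha^*,p^*)$, with rest point $z^*$, and put $D^*=D(\pi^*,\alpha^*)$. Choose an open neighborhood $U$ of $z^*$ in $X$, independent of $\lambda$, on whose closure $\overline U$ the following hold:
\begin{enumerate}[label=(U\arabic*)]
\item $|\tau-3\alpha^*|<1$, and $v_3<0$ if $\alpha^*=0$ while $v_3>0$ if $\alpha^*=1$.
\item Either $p=p^*$ or $0<p<1$.
\item Both $\pi^j$ lie in an interval around $\pi^*$ on which $G(\cdot,\alpha^*,p^*)$ has the sign pattern of Definition~\ref{types}.
\item If $D^*\ne0$, both $D(\pi^j,\alpha^j)$ have the sign of $D^*$. If $D^*=0$, both $A_q(\pi^j)$ are positive.
\end{enumerate}

\medskip\noindent\textbf{Step 2: An attracting equilibrium has index one.} For $t\in[0,1]$ the field $h=(1-t)v+t(z^*-z)$ is inward. We claim that $z^*$ is its only rest point in $\overline U$. This is clear for $t=1$, so let $t<1$ and let $z\in\overline U$ be a rest point. By (U1), $\tau=3\alpha^*$.

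Suppose that $p>p^*$. By (U2), $h_4=0$, so $E\ge0$. Since $p^*<1$ we have $D^*\le0$. By (U4) it follows that $D^*=0$, and then $E\ge0$ implies $\pi^m\ge\pi^*$. Hence $G(\pi^m,\alpha^*,p^*)\le0$, and Lemma~\ref{G}(2) gives $G(\pi^m,\alpha^*,p)<0$. Thus $h_2<0$, a contradiction.

Suppose that $p<p^*$. In the same way $E\le0\le D^*$, so $D^*=0$ and $\pi^f\le\pi^*$. Hence $G(\pi^f,\alpha^*,p^*)\ge0$, and Lemma~\ref{G}(2) gives $G(\pi^f,\alpha^*,p)>0$. Thus $h_1>0$, again a contradiction.

So $p=p^*$. Then $h_1$ and $h_2$ have the signs of $\pi^*-\pi^f$ and $\pi^*-\pi^m$, which proves the claim. At $t=1$ the map $T_h$ is constant with value $z^*$. Therefore $i(T_v,U)=1$.

\medskip\noindent\textbf{Step 3: A repelling equilibrium has index zero.} For some $t_0>0$ the field $h=v+t(-1,1,0,0)$ is inward for all $t\in[0,t_0]$. A rest point in $\overline U$ has $\tau=3\alpha^*$ and
\begin{equation}\label{tilt}
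G(\pi^f,\alpha^*,p)=t\ge0,\qquad G(\pi^m,\alpha^*,p)=-t\le0 .
\end{equation}
Suppose that $p\ne p^*$. Then $E=0$ by (U2), so $D^*=0$ and $\pi^f\le\pi^*\le\pi^m$. Since the equilibrium is repelling,
\[
G(\pi^f,\alpha^*,p^*)\le0\le G(\pi^m,\alpha^*,p^*).
\]
By Lemma~\ref{G}(2), $G(\pi^f,\alpha^*,p)<0$ if $p>p^*$, and $G(\pi^m,\alpha^*,p)>0$ if $p<p^*$. Both contradict \eqref{tilt}.

So $p=p^*$, and \eqref{tilt} gives $\pi^f\ge\pi^*\ge\pi^m$. Hence $z=z^*$ and $t=0$. The homotopy has no rest point on the boundary of $U$, and none in $\overline U$ at $t=t_0$. Therefore $i(T_v,U)=0$.

\medskip\noindent\textbf{Step 4: Counting.} The pure symmetric equilibria form a compact set, and each is isolated by Steps 2 and 3. They are thus finite in number, and their neighborhoods can be taken to have disjoint closures. Let $O$ be the union of these neighborhoods, which may be empty. Their indices add up to the number of attracting equilibria, while $i(T_v,X)=1$. Under (a), there is therefore a rest point in $X\setminus O$ for every $\lambda$.

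The pairs $(z,\lambda)\in(X\setminus O)\times[0,1]$ such that $z$ is a rest point at $\lambda$ form a compact set. By Step 1, $\pi^m-\pi^f>0$ on this set. Let $\delta$ be the minimum.

\medskip\noindent\textbf{Step 5: Condition \eqref{GN}.} We first show that no symmetric equilibrium has $\alpha=1$. By \eqref{GN} and Lemma~\ref{G}(2), $G(\overline\pi,1,p)>0$ for all $p\le Q^*/A_q(\overline\pi)$. Taking $p=0$ gives $\psi>\overline\pi$. An equilibrium with $p=0$ would need $\pi=\psi\le\overline\pi$. One with $0<p<1$ would need $\pi=\overline\pi$, $p\le Q^*/A_q(\overline\pi)$ and $G=0$. One with $p=1$ would need $\overline\pi\le\pi\le\Pi^*$. All three are impossible.

A symmetric equilibrium with $\alpha=0$ has $\pi\ge\Pi^*>\underline\pi$, so $D(\pi,0)>0$ and $p=1$. The pure symmetric equilibria are therefore the triples $(\pi,0,1)$, where $\pi$ is a zero of $G(\cdot,0,1)$ in $(\Pi^*,1)$. Workers have strict incentives in all of them, so the description of the rest points in Step 1 remains valid. There are three cases.

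If there is no such zero, then (a) holds. By Lemma~\ref{G}(3), this is the only possibility under \eqref{mon}.

If there are two such zeros $\pi^f<\pi^m$, then together with $\ba=(0,0)$ and $p=1$ they form an equilibrium for every $\lambda$.

If there is exactly one, $\pi^*$, then $G(\cdot,0,1)<0$ on the rest of $[\Pi^*,1]$, since it is negative at both ends. Choose $U$ satisfying (U1) and (U4), with $\pi^f>\Pi^*$ on $\overline U$, and use the homotopy of Step 3. A rest point in $\overline U$ has $\tau=0$, $p=1$ and $G(\pi^f,0,1)=t=-G(\pi^m,0,1)$. This forces $t=0$ and $\pi^f=\pi^m=\pi^*$. The index is zero, and Step 4 applies.
\end{proof}

\subsection{Proof of Proposition~\ref{small}}

\begin{proof}
\textbf{Part (1).} By regularity, no pure symmetric equilibrium has $pA_q(\pi)=Q^*$. Hence the set of mixed symmetric equilibria is compact. Let $(\pi^*,\alpha^*,p^*)$ be one with the largest $\pi$. We have $p^*<1$, since otherwise $(\pi^*,0,1)$ would be a pure equilibrium with indifferent workers. Thus $G(\pi^*,1,p^*)<0<G(\pi^*,0,p^*)$.

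Let $R(\pi)=Q^*/A_q(\pi)$. For small $\eta>0$ and all $\pi\in I=[\pi^*,\pi^*+\eta]$, we have $0<R(\pi)<1$, the equation $G(\pi,\alpha,R(\pi))=0$ has a unique solution $a(\pi)\in(0,1)$, continuous in $\pi$, and
\begin{equation}\label{faces}
G(\pi^*-\eta,1,R(\pi))<0<G(\pi^*+2\eta,0,R(\pi)).
\end{equation}
By the choice of $\pi^*$, the number $d=D(\pi^*+\eta,a(\pi^*+\eta))$ is not zero. We use the Poincar\'e--Miranda theorem: two continuous functions on a rectangle have a common zero if the first has opposite signs on one pair of opposite sides and the second has opposite signs on the other pair.

If $d>0$, consider $(\pi^f,\pi^m)\in[0,\pi^*-\eta]\times I$, with $p=R(\pi^m)$, $\alpha^f=1$ and $\alpha^m=a(\pi^m)$. Both groups satisfy \eqref{worker}, and men are in steady state. By \eqref{faces}, $G(\pi^f,1,p)$ is positive at $\pi^f=0$ and negative at $\pi^f=\pi^*-\eta$. At $\pi^m=\pi^*$ we have $E<0$, because $D(\pi^f,1)<D(\pi^*,\alpha^*)=0$. At $\pi^m=\pi^*+\eta$ we have $E>0$ for all $\pi^f$ once $\lambda$ is close to one, because $nD$ is bounded. A common zero is a discriminatory equilibrium.

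If $d<0$, consider $(\pi^f,\pi^m)\in I\times[\pi^*+2\eta,1]$, with $p=R(\pi^f)$, $\alpha^f=a(\pi^f)$ and $\alpha^m=0$. Now $G(\pi^m,0,p)$ is positive at $\pi^m=\pi^*+2\eta$ and negative at $\pi^m=1$. We have $E>0$ at $\pi^f=\pi^*$, and $E<0$ at $\pi^f=\pi^*+\eta$ once $\lambda$ is close to zero. The same theorem applies.

\medskip\noindent\textbf{Part (2).} The continuous function $Q(\cdot)-Q^*$ has no zero on $[0,1]$, so its sign is constant. Under \eqref{mon}, a discriminatory equilibrium has $\alpha^f>\alpha^m$, and hence $pA_q(\pi^f)\le Q^*\le pA_q(\pi^m)$.

Suppose that such equilibria exist along a sequence $\lambda\to0$, and pass to a convergent subsequence. In the limit, $(\pi^f,p)$ is the market outcome when everyone uses $\alpha^f$. Thus $Q(\alpha^f)\le Q^*$, so $Q<Q^*$ everywhere. In the same way, a sequence with $\lambda\to1$ implies $Q>Q^*$ everywhere. The two cannot both exist.
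\end{proof}

\subsection{Proof of Proposition~\ref{counter}}

\begin{proof}
Take the economy \eqref{family} with $0<\eta<\varepsilon/10$. Then $1/4<\phi<4/13$, $\rho=\phi$, and
\[
\kappa:=\frac{\psi}{1-\psi}=\frac{4\phi+3}{5\phi}.
\]
Inequality \eqref{mon} reads $\kappa\phi\le1$ and is satisfied. We have $D(\pi,\alpha)=\pi^2-(1-\pi+\alpha\pi)/2$, so $\underline\pi=1/2$ and $\overline\pi=1/\sqrt2<11/15<\psi$. Substitution gives $G(1/2,\alpha,1)=0$. Hence $\pi(\alpha,p)\ge1/2$, with equality only at $p=1$.

\medskip\noindent\textbf{Step 1: The chance of a high tech job.} For $\pi\in[1/2,1)$ let $x=\pi/(1-\pi)\ge1$ and $\hat p=3/(4A_q(\pi))\le1$. Using
\[
\frac{1-\phi A_u(\pi)}{A_q(\pi)}=1-\phi+\frac1{2x}+\frac{4\phi-1}{2(x+2)},
\]
we find that $G(\pi,\alpha,\hat p)=-(1-\psi)(1-\pi)[J(x)+\alpha x(1-\hat p)]$, where
\begin{align*}
J(x)&=\Big(\phi+\frac34\Big)x-\kappa(1+\phi)+\frac{3\kappa}4\Big[1-\phi+\frac1{2x}+\frac{4\phi-1}{2(x+2)}\Big]\\
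&=\kappa(x-1)\Big[-\frac\eta{12}+\frac{3(x-1)}{8x}+\frac{(4\phi-1)(x-1)}{24(x+2)}\Big].
\end{align*}
If $G(\pi,\alpha,p)=0$, then $p-\hat p$ has the sign of $G(\pi,\alpha,\hat p)$ by Lemma~\ref{G}(2). So in any steady state,
\begin{equation}\label{sign}
pA_q(\pi)-\tfrac34\quad\text{has the sign of}\quad-[J(x)+\alpha x(1-\hat p)].
\end{equation}
In particular, $pA_q(\pi)\ge3/4$ requires $J(x)\le0$, and hence $2\pi-1\le(x-1)/x\le2\eta/9$. That is,
\begin{equation}\label{near}
pA_q(\pi)\ge\tfrac34\quad\Longrightarrow\quad\pi\le\tfrac12+\tfrac\eta9<\tfrac7{12}.
\end{equation}

\medskip\noindent\textbf{Step 2: Symmetric equilibria.} When everyone uses $\alpha=0$, the market outcome is $\pi=1/2$ and $p=1$, so $Q(0)=3/4$. For $\alpha>0$ we have $1/2<\pi_\alpha<\psi$, so $G(\pi_\alpha,\alpha,0)>0>G(\pi_\alpha,\alpha,1)$. The market outcome then has $\pi=\pi_\alpha$ and $0<p<1$. By \eqref{near}, $Q(1)<3/4$.

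At $\pi=\pi_\alpha$ we have $\alpha=(2\pi-1)(\pi+1)/\pi$. As $\alpha\downarrow0$, both $\alpha$ and $1-\hat p$ are $O(x-1)$, so
\[
J(x)+\alpha x(1-\hat p)=-\frac{\kappa\eta}{12}(x-1)+O\big((x-1)^2\big).
\]
By \eqref{sign}, $Q(\alpha)>3/4$ for small $\alpha>0$. Let $\widehat Q=\max_\alpha Q(\alpha)\in(3/4,1)$. For every $Q^*\in(3/4,\widehat Q)$ the economy is regular, has exactly one pure symmetric equilibrium, and has at least two mixed ones.

\medskip\noindent\textbf{Step 3: No discrimination with $\alpha^f=1$.} Let $Q^*>3/4$ and $\lambda^f\ge\varepsilon$. A discriminatory equilibrium has $\alpha^m<\alpha^f$, so $pA_q(\pi^m)\ge Q^*$. Thus $p>0$, and \eqref{near} bounds $\pi^m$ and therefore $\pi^f$. If $\alpha^f=1$, then
\[
D(\pi^f,1)<\tfrac{49}{144}-\tfrac12<-\tfrac19,\qquad D(\pi^m,\alpha^m)\le(\pi^m-\tfrac12)(\pi^m+1)\le\tfrac{2\eta}9 .
\]
Under either weighting $1/5\le\phi/(1+\phi)\le n\le1$. Hence $E\le2\eta/9-\varepsilon/45<0$, which contradicts $p>0$.

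\medskip\noindent\textbf{Step 4: No discrimination when $Q^*$ is close to $\widehat Q$.} Suppose that discriminatory equilibria exist along sequences $Q^*_k\uparrow\widehat Q$ and $\lambda_k\in[\varepsilon,1-\varepsilon]$. By Step 3 they have $\alpha^f<1$, so $pA_q(\pi^m)>pA_q(\pi^f)\ge Q_k^*$ and $\alpha^m=0$. A subsequence converges to a market outcome with $\lambda\in[\varepsilon,1-\varepsilon]$, $\alpha^m=0$, $\pi^f\le\pi^m$ and $pA_q(\pi^f)\ge\widehat Q$.

Since $\widehat Q>3/4=Q(0)$, the limit has $0<p<1$, $\pi^f>1/2$ and $\alpha^f>0$. Thus $E=0$ and $D(\pi^f,\alpha^f)<D(\pi^m,0)$, which imply
\[
D(\pi^f,\alpha^f)<0<D(\pi^f,0).
\]
So $\pi^f=\pi_a$ for some $a\in(0,\alpha^f)$. By Lemma~\ref{G}(1), $G(\pi_a,a,p)>0$. By Lemma~\ref{G}(2), the market outcome $(\pi_a,p')$ when everyone uses $a$ has $p'>p$. Then $Q(a)=p'A_q(\pi^f)>\widehat Q$, a contradiction.

We can therefore fix $Q^*\in(3/4,\widehat Q)$ such that no equilibrium has $\pi^f<\pi^m$ for any $\lambda\in[\varepsilon,1-\varepsilon]$. Exchanging labels rules out $\pi^f>\pi^m$. Finally, $\pi^f=\pi^m$ with $\alpha^f\ne\alpha^m$ would require $p=1$ and $Q^*=A_q(1/2)=3/4$.
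\end{proof}

\subsection{Proof of Lemma~\ref{order}}

\begin{proof}
If $\alpha^f>\alpha^m$, then $\pi^f\le\pi^m$, so $Q^f\le Q^m$. Suppose that $Q^f=Q^m=Q^*$. If $p=1$, then $\pi^f=\pi^m=\pi$, and $E\ge0$ gives $D(\pi,0)\ge0$. The same outcome then arises at $\ba=(0,0)$, so $Q(0)=Q^*$, contrary to regularity. If $p<1$, then $\pi^f<\pi^m$, and $E\le0$ gives $\pi^f\le\overline\pi$. Hence $0<A_q(\pi^f)<1$, so $A_q(\pi^f)<A_q(\pi^m)$, again a contradiction.

An equilibrium with $\alpha^f>\alpha^m$ has $Q^f\le Q^*\le Q^m$ by \eqref{worker}. One inequality is strict, so $\pi^f<\pi^m$. The converse holds because $\pi(\alpha,p)$ is weakly decreasing in $\alpha$.
\end{proof}

\subsection{Proof of Proposition~\ref{iff}}

\begin{proof}
By Lemma~\ref{order}, a discriminatory equilibrium has $\alpha^f>\alpha^m$, and at most one group is indifferent. It thus has one of the three forms. Conversely, the lemma shows that each form satisfies \eqref{worker} for both groups and is discriminatory.

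Using \eqref{route}, define
\[
\Phi(\tau)=(1-\mu(\tau))\,Q^f(\ba(\tau))+\mu(\tau)\,Q^m(\ba(\tau)),\qquad\tau\in[0,3].
\]
This function is continuous, and its range is $[\underline Q(\lambda),\overline Q(\lambda)]$. One of the three forms exists if and only if $\Phi(\tau)=Q^*$ for some $\tau\in(0,3)$. By regularity, $\Phi(0)=Q(0)$ and $\Phi(3)=Q(1)$ differ from $Q^*$, which proves the equivalence.

If every symmetric equilibrium is mixed, then $Q(0)<Q^*<Q(1)$. At $\lambda=0$ we have $Q^f(1,a)=Q(1)$ for all $a$. By uniform continuity, $Q^f(1,a)>Q^*$ for all $a$ when $\lambda$ is small, so no equilibrium has $\alpha^f=1$. Likewise $Q^m(a,0)=Q(0)$ at $\lambda=1$, so no equilibrium has $\alpha^m=0$ when $\lambda$ is close to one.
\end{proof}

\subsection{Proof of Proposition~\ref{converge}}

\begin{proof}
By Lemma~\ref{order}, wherever $\alpha^f>\alpha^m$ we have $\sigma^f\ge\sigma^m$, and the two are not both zero. By regularity, $\sigma^f=\sigma^m\ne0$ at $(0,0)$ and at $(1,1)$. Let
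\[
S_0=\{\ba:\alpha^f>\alpha^m=0,\ \sigma^f(\ba)<0\},\qquad S_1=\{\ba:1=\alpha^f>\alpha^m,\ \sigma^m(\ba)>0\}.
\]
We first show that the path converges.

\medskip\noindent\textbf{Case 1: The path never enters $S_0\cup S_1$.} While $\alpha^f>\alpha^m$, we have $\dot\alpha^f\ge\dot\alpha^m$ almost everywhere. This is clear if neither velocity is truncated in \eqref{path}. If $\dot\alpha^f$ is truncated, then $\alpha^f=1$, so $\sigma^m\le0$ and $\dot\alpha^m\le0=\dot\alpha^f$. If $\dot\alpha^m$ is truncated, then $\alpha^m=0$, so $\sigma^f\ge0$ and $\dot\alpha^f\ge0=\dot\alpha^m$. The gap $\alpha^f-\alpha^m$ is therefore weakly increasing and has a limit $\gamma>0$.

Suppose that $\alpha^m(t)$ does not converge, and take $c$ strictly between its lower and upper limits. The point $\mathbf c=(c+\gamma,c)$ is in the interior of the square. The coordinate $\alpha^m$ crosses $c$ in both directions at arbitrarily late times, and at those times the path is arbitrarily close to $\mathbf c$. By continuity, $\sigma^m(\mathbf c)=0$. The same argument applied to $\alpha^f$ and $c+\gamma$ gives $\sigma^f(\mathbf c)=0$, a contradiction.

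\medskip\noindent\textbf{Case 2: The path reaches a point $(a_0,0)\in S_0$.} Let $a_1\ge0$ be the smallest number such that $\sigma^f(\cdot,0)\le0$ on $[a_1,a_0]$. Then $\sigma^m<0$ on the segment $[a_1,a_0]\times\{0\}$, and hence on a neighborhood of it. While the path stays in this neighborhood, $\alpha^m$ remains zero.

The coordinate $\alpha^f$ cannot rise above $a_0$, because $\sigma^f(a_0,0)<0$. If $a_1>0$, there are points $a<a_1$ arbitrarily close to $a_1$ with $\sigma^f(a,0)>0$, and $\alpha^f$ cannot cross these downward. So the path stays on the segment forever. There $\alpha^f$ is weakly decreasing, and the path converges.

\medskip\noindent\textbf{Case 3: The path reaches $S_1$.} Replace $(\alpha^f,\alpha^m)$ by $(1-\alpha^m,1-\alpha^f)$ and $(\sigma^f,\sigma^m)$ by $(-\sigma^m,-\sigma^f)$. This preserves \eqref{path} and the properties listed at the start of the proof, and it reduces this case to Case 2.

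\medskip
If $\sigma^j>0$ and $\alpha^j<1$ at the limit, then $\dot\alpha^j$ is eventually bounded below by a positive constant, which is impossible. Similarly, $\sigma^j<0$ at the limit forces $\alpha^j=0$. The limit thus satisfies \eqref{worker} and is an equilibrium. In all three cases it has $\alpha^f>\alpha^m$ or equals $(0,0)$ or $(1,1)$. By Lemma~\ref{order}, it is discriminatory or it is a pure symmetric equilibrium.

If every symmetric equilibrium is mixed, the limit is discriminatory. By Proposition~\ref{iff} it corresponds to a rest point of the field $v$ in the proof of Proposition~\ref{main}. The set $O$ in Step 4 of that proof is empty, so the bound $\delta$ obtained there applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Arrow(1973)]{arrow1973}
Arrow, K. J. (1973). The theory of discrimination. In O. Ashenfelter and A. Rees (eds.), \textit{Discrimination in Labor Markets}, 3--33. Princeton University Press.

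\bibitem[Che et~al.(2020)]{che2020}
Che, Y.-K., K. Kim, and W. Zhong (2020). Statistical discrimination in ratings-guided markets. arXiv:2004.11531.

\bibitem[Coate and Loury(1993)]{coate1993}
Coate, S. and G. C. Loury (1993). Will affirmative-action policies eliminate negative stereotypes? \textit{American Economic Review} 83, 1220--1240.

\bibitem[Cornet(1983)]{cornet1983}
Cornet, B. (1983). Existence of slow solutions for a class of differential inclusions. \textit{Journal of Mathematical Analysis and Applications} 96, 130--147.

\bibitem[Dancer(1983)]{dancer1983}
Dancer, E. N. (1983). On the indices of fixed points of mappings in cones and applications. \textit{Journal of Mathematical Analysis and Applications} 91, 131--151.

\bibitem[Granas and Dugundji(2003)]{granas2003}
Granas, A. and J. Dugundji (2003). \textit{Fixed Point Theory}. Springer.

\bibitem[Gu and Norman(2020)]{gu2020}
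Gu, J. and P. Norman (2020). A search model of statistical discrimination. arXiv:2004.06645.

\bibitem[Hefti(2017)]{hefti2017}
Hefti, A. (2017). Equilibria in symmetric games: Theory and applications. \textit{Theoretical Economics} 12, 979--1002, with online appendix.

\bibitem[Henry(1973)]{henry1973}
Henry, C. (1973). An existence theorem for a class of differential equations with multivalued right-hand side. \textit{Journal of Mathematical Analysis and Applications} 41, 179--186.

\bibitem[Kuvalekar(2026)]{kuvalekar2026}
Kuvalekar, A. (2026). Skill premia and pre-marital investments in marriage markets. arXiv:2605.10060.

\bibitem[Mailath et~al.(2000)]{mailath2000}
Mailath, G. J., L. Samuelson, and A. Shaked (2000). Endogenous inequality in integrated labor markets with two-sided search. \textit{American Economic Review} 90, 46--72.

\bibitem[Moro and Norman(2004)]{moro2004}
Moro, A. and P. Norman (2004). A general equilibrium model of statistical discrimination. \textit{Journal of Economic Theory} 114, 1--30.

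\bibitem[Onuchic and Ray(2023)]{onuchic2023}
Onuchic, P. and D. Ray (2023). Signaling and discrimination in collaborative projects. \textit{American Economic Review} 113, 210--252.

\bibitem[Peski and Szentes(2013)]{peski2013}
Peski, M. and B. Szentes (2013). Spontaneous discrimination. \textit{American Economic Review} 103, 2412--2436.

\bibitem[Selten(1980)]{selten1980}
Selten, R. (1980). A note on evolutionarily stable strategies in asymmetric animal conflicts. \textit{Journal of Theoretical Biology} 84, 93--101.

\end{thebibliography}

\end{document}
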